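# QCD axion dark matter with thermal friction and no hierarchy of axion couplings

Claude

*Autonomous unpublished manuscript*

## Abstract

Thermal friction can remove the overabundance of a QCD axion with decay constant $f\gg10^{12}$ GeV. The known realizations use a hidden Yang-Mills plasma, which leaves dark radiation and requires a second axion scale $f_h$, with $f/f_h\sim10^{11}$ at $f=10^{16}$ GeV. We show that both features can be avoided. The friction is supplied by $N$ sub-GeV scalars that decay slowly into neutrinos and whose masses depend on the axion in a $Z_N$-symmetric way. Their contributions to the axion potential cancel, while their contributions to the friction add. We derive the friction from the Boltzmann equation and prove an upper bound on the relic density for the damped equation of motion with the full cosine potential. The bound shows that an initial misalignment angle of order one is viable for $10^{13}\ {\rm GeV}\le f\le10^{16}$ GeV with $f/f_h\le4$ and $N\le20$. The induced strong CP phase stays below $10^{-10}$, and no dark radiation remains.

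## I. Introduction

The QCD axion explains the absence of strong CP violation [1], and its coherent oscillation is a candidate for cold dark matter [2]. If the Peccei-Quinn (PQ) symmetry is broken before inflation and the initial angle $\theta_i$ is of order one, the axion is overproduced for $f\gg10^{12}$ GeV.

Choi, Im, Kim and Seong [3] and Papageorgiou, Quílez and Schmitz [4] showed that sphaleron friction [5] in a hidden Yang-Mills (YM) plasma can dissipate the excess. The accompanying thermal fluctuations have since been studied in Ref. [6]. (See Ref. [7] for other routes to large $f$.)

The price of this mechanism is a very large coupling. The friction is $\gamma=\xi T^3/f_h^2$, where $2\pi f_h$ is the period of the axion coupling to the plasma and $\xi\lesssim1$. It must exceed $3H$ when the axion starts to move, at $T\lesssim1$ GeV. Hence

$$f_h\lesssim10^9\sqrt\xi\ {\rm GeV}.\tag{1}$$

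For $f=10^{16}$ GeV, no choice of YM parameters brings $f/f_h$ below about $10^7$. The QCD axion benchmark of Ref. [3] has $\xi=10^{-7}$ and $f/f_h\simeq2\times10^{11}$. Both Refs. [3, 4] appeal to the clockwork mechanism for the hierarchy.

A different friction arises when a scalar field changes the masses of particles that equilibrate slowly [8]. Banerjee, Nguyen and Tanin derived general damping rates of this kind, including estimates for QCD axion models [9]. Tanin and Verner used the effect to relax the overclosure and isocurvature bounds on a generic spectator scalar [10]. For the QCD axion, the obstacle is that an axion-dependent mass also generates a potential, which spoils the solution to the strong CP problem.

A symmetry can cancel the potential without cancelling the dissipation. This idea underlies the warm little inflaton [11] and its recent development by Ghoshal and Strumia [12]. The exponential suppression of a potential by a $Z_N$ symmetry is due to Hook [13].

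In this work we combine these ideas to obtain what is, to our knowledge, the first frictional depletion of the QCD axion without a hierarchy of axion couplings. At $f=10^{16}$ GeV and $\theta_i=1$, the ratio $f/f_h$ falls from $2\times10^{11}$ to 4, and the dissipated energy ends up in the standard model (SM) plasma. Refs. [3, 4] used a quadratic potential and matching constants fitted to numerical solutions. We use instead an inequality for the nonlinear equation, which contains no fitted constant.

Section II derives the friction and the bound on the relic density, and section III applies them to the QCD axion. Section IV examines the constraints on the new scalars. Section V discusses density perturbations, and section VI gives our conclusions.

## II. Cosmological axion evolution with a slowly relaxing bath

### A. Friction coefficient

We couple the axion $\phi=f\theta$ to $N\ge4$ real scalars $S_k$:

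$${\cal L}\supset-\frac{f^2}{2}(\partial\theta)^2-m_\phi^2(T)f^2(1-\cos\theta)-\frac12\sum_{k=1}^N\Big[(\partial S_k)^2+m_k^2S_k^2+(yS_k\nu_\tau\nu_\tau+{\rm h.c.})\Big],\tag{2}$$

$$m_k^2=M^2(1+2\epsilon\cos\vartheta_k),\qquad\vartheta_k=q\theta+\delta+\frac{2\pi k}{N}.\tag{3}$$

Here $0<\epsilon<1/2$, $q$ is a positive integer, and $\delta$ is an arbitrary phase. The coupling has period $2\pi f/q$ in $\phi$, so $f/f_h=q$. The shift $\theta\to\theta+2\pi/(qN)$, combined with a cyclic permutation of the $S_k$, is a $Z_N$ symmetry broken only by QCD.

Define $r\in(0,1)$ by $\epsilon=r/(1+r^2)$, so that

$$m_k^2=\frac{M^2}{1+r^2}(1+re^{i\vartheta_k})(1+re^{-i\vartheta_k}).\tag{4}$$

The one-particle quantities below are analytic in $m_k^2$ away from the half-line $m_k^2\le0$. They are therefore analytic for $r<|e^{i\vartheta_k}|<1/r$, and their $n$th Fourier coefficients fall as $r^n$, up to powers of $n$. A sum over $k$ keeps only the harmonics divisible by $N$, so its dependence on $\theta$ is ${\cal O}(r^N)$. We drop such terms here and return to them in section IV.

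We assume that the scalars start in equilibrium with the SM plasma. Decays and inverse decays make their occupation numbers, at fixed comoving momentum, obey [14]

$$\dot F_k=-\Gamma_{kp}(F_k-n_k),\qquad n_k=\frac1{e^{E_k/T}-1},\qquad E_k=\sqrt{p^2+m_k^2},\tag{5}$$

$$\Gamma_{kp}=\Gamma\frac{m_k^2}{ME_k}P,\qquad\Gamma\equiv\frac{y^2M}{16\pi},\qquad P=\frac{2T}{p}\ln\frac{\cosh[(E_k+p)/4T]}{\cosh[(E_k-p)/4T]}.\tag{6}$$

The factor $P\le1$ is the angular average of the neutrino Pauli factor $1-n_F-n_F'$. The mass splittings are generically far larger than $\Gamma$, so we neglect ${\cal O}(y^2)$ mixing and coherences between different $S_k$.

The homogeneous axion field satisfies

$$\ddot\theta+3H\dot\theta+m_\phi^2\sin\theta=-\frac1{f^2}\sum_k\int\frac{d^3p}{(2\pi)^3}F_k\,\partial_\theta E_k.\tag{7}$$

Write $F_k=n_k+\delta F_k$. The $n_k$ term is the derivative of the equilibrium free energy, and is ${\cal O}(r^N)$. The deviation obeys

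$$\delta\dot F_k+\Gamma_{kp}\,\delta F_k=n_k(1+n_k)\left[\frac{\partial_\theta E_k}{T}\dot\theta+\frac{d}{dt}\Big(\frac{E_k}{T}\Big)_{\theta\ {\rm fixed}}\right].\tag{8}$$

The last term comes from the expansion. By the $Z_N$ argument it exerts no force on a static field, and it corrects the force on a moving field only at relative order $H/\Gamma_{kp}$. Integrating the first term turns the right side of Eq. (7) into

$$-\int^tdt'\,{\cal K}(t-t')\dot\theta(t'),\qquad{\cal K}(\Delta t)=\frac1{f^2T}\sum_k\int\frac{d^3p}{(2\pi)^3}(\partial_\theta E_k)^2n_k(1+n_k)e^{-\Gamma_{kp}\Delta t}.\tag{9}$$

Every species contributes with the same sign. Equation (9) does not assume that $\theta$ is small, only that $\vartheta_k$ changes little in one relaxation time. The symmetry $\vartheta\to-\vartheta$ makes the force odd in $\dot\theta$, so the relative correction is ${\cal O}(q^2\dot\theta^2/\Gamma_{kp}^2)$.

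For $\Gamma_{kp}\gg m_\phi,H$, the velocity can be taken outside the time integral:

$$\ddot\theta+(3H+\gamma)\dot\theta+m_\phi^2\sin\theta=0,\qquad\gamma=\int_0^\infty{\cal K}(\Delta t)\,d\Delta t.\tag{10}$$

Now use $\partial_\theta E_k=-q\epsilon M^2\sin\vartheta_k/E_k$, together with $n_k(1+n_k)\ge e^{-E_k/T}$ and $P\le1$. The remaining integral is $\int p^2dp\,e^{-E/T}/E=mTK_1(m/T)$, where $K_n$ is a modified Bessel function. This gives

$$\gamma\ge\gamma_B\equiv\frac{q^2\epsilon^2M^5}{2\pi^2\Gamma f^2}\sum_k\sin^2\vartheta_k\,\frac{K_1(m_k/T)}{m_k}.\tag{11}$$

To perform the sum, we expand in $m_k^2-M^2$ and average over $\vartheta$, using

$$\frac{d^n}{du^n}\frac{K_1(\sqrt u)}{\sqrt u}=\frac{K_{n+1}(\sqrt u)}{(-2)^n u^{(n+1)/2}},\qquad\langle2\sin^2\vartheta\cos^{2j}\vartheta\rangle=\frac{(2j)!}{4^jj!(j+1)!}.$$

With $x=M/T$, the result is

$$\gamma_B=\frac{Nq^2\epsilon^2M^4}{4\pi^2\Gamma f^2}\sum_{j\ge0}\frac{(\epsilon x/2)^{2j}}{j!(j+1)!}K_{2j+1}(x).\tag{12}$$

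For $M$ equal to a few times $T$, the friction scales as $T^4/(\Gamma f^2)$. Compared with sphaleron friction it has an extra factor $T/\Gamma$, which does the work of the factor $(f/f_h)^2$ in Refs. [3, 4].

### B. Upper bound on the relic density

Consider Eq. (10) with any $\gamma(t)\ge0$ and any nondecreasing mass $m_\phi(t)$ that tends to $m_0$. The field starts at rest at $0<\theta_i<\pi$. Define

$$b=\frac{\gamma+3H+\dot m_\phi/m_\phi}{m_\phi},\qquad C=\cos\frac{\theta_i}2.\tag{13}$$

Let $t_1$ be any time after which $b$ decreases monotonically to zero, and for which $\zeta\equiv b(t_1)/(2C)<1$. We show that the late-time ratio of axion energy to entropy density satisfies

$$\frac{\rho_\phi}{s}\le\frac{m_0^2f^2(1-\cos\theta_i)}{s(t_1)}\,{\cal P}\,e^{-D},\tag{14}$$

where

$$D=\int_{t_1}^\infty\gamma\,dt,\qquad{\cal P}=\frac{1+\zeta}{1-\zeta}\,C^{-1/(1-\zeta)}.\tag{15}$$

The factor $e^{-D}$ also appears in the harmonic WKB invariant of Ref. [4]. Equation (14) needs neither a small amplitude nor weak damping.

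To prove it, introduce $d\tau=m_\phi dt$ and denote $d/d\tau$ by a prime. Equation (10) becomes $\theta''+b\theta'+\sin\theta=0$. The energy

$${\cal E}=\tfrac12\theta'^2+1-\cos\theta$$

obeys ${\cal E}'=-b\theta'^2\le0$. Hence ${\cal E}\le{\cal E}_i=2(1-C^2)$ and $|\theta|\le\theta_i$ at all times.

As usual for damped oscillators, we add a cross term to the energy. The form suited to the cosine potential is

$$L={\cal E}+b\,\theta'\tan\frac\theta2.$$

Differentiating, and using $\tan(\theta/2)\sin\theta=1-\cos\theta$, gives the identity

$$L'=-bL-\frac12{\cal E}'\tan^2\frac\theta2+b'\theta'\tan\frac\theta2.\tag{16}$$

Since $2{\cal E}=\theta'^2+4\sin^2(\theta/2)$ and $\cos(\theta/2)\ge C$, we have

$$\Big|\theta'\tan\frac\theta2\Big|\le\frac{\cal E}{2C},\qquad\tan^2\frac\theta2\le\frac{\cal E}{2-{\cal E}},\qquad|L-{\cal E}|\le\frac{b}{2C}{\cal E}.\tag{17}$$

For $t\ge t_1$, it follows that $L>0$ and

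$$(\ln L)'\le-b-\frac{{\cal E}'}{2(1-\zeta)(2-{\cal E})}-\frac{b'}{2C-b}.\tag{18}$$

The second term integrates to at most $-\ln C/(1-\zeta)$, and the third to at most $-\ln(1-\zeta)$. Also $L(t_1)\le(1+\zeta){\cal E}_i$. Therefore

$$L(t)\le{\cal E}_i{\cal P}\,e^{-\int b\,d\tau}={\cal E}_i{\cal P}\,\frac{m_\phi(t_1)a^3(t_1)}{m_\phi(t)a^3(t)}\exp\Big(-\int_{t_1}^t\gamma\,dt\Big),\tag{19}$$

where $a$ is the scale factor. At late times $L/{\cal E}\to1$ and $\rho_\phi=m_0^2f^2{\cal E}$. Since $m_\phi(t_1)\le m_0$ and $sa^3$ cannot decrease, Eq. (14) follows.

### C. Finite relaxation time

The effect of relaxing the condition $\Gamma\gg m_\phi$ can be seen in an idealized problem that is exactly solvable. Take a constant $m_\phi$, neglect $H$, and use a single relaxation rate. Let the kernel be $\kappa(t')e^{-\Gamma(t-t')}$ with $\kappa\propto e^{-\nu t}$, which imitates Boltzmann suppression. Applying $\partial_t+\Gamma$ to the equation of motion gives, for small angles,

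$$(\partial_t+\Gamma)(\partial_t^2+m_\phi^2)\theta+\kappa(t)\dot\theta=0.\tag{20}$$

Set $\mu=m_\phi/\nu$ and $G=\Gamma/\nu$, and write $\Gamma_E$ for Euler's gamma function. The solution that tends to a constant in the far past is

$$\theta\propto\int\frac{du}{2\pi i}\Big(\frac{\kappa(t)}{\nu^2}\Big)^{-u}A(u),\qquad A(u)=\Gamma_E(-u)\Gamma_E(u+G)\Gamma_E(u+i\mu)\Gamma_E(u-i\mu).\tag{21}$$

The contour runs from $-i\infty$ to $i\infty$ and separates the poles of $\Gamma_E(-u)$ from the others. Equation (20) follows from $(u+1)A(u+1)=-(u+G)(u^2+\mu^2)A(u)$ and a unit shift of the contour, which crosses no pole of this expression.

The pole at $u=0$ gives $\theta_i$, and the poles at $u=\pm i\mu$ give the final oscillation amplitude $\theta_\infty$. With $|\Gamma_E(i\mu)|^2=\pi/(\mu\sinh\pi\mu)$,

$$\frac{\theta_\infty^2}{\theta_i^2}=\left|\frac{2\Gamma_E(2i\mu)\Gamma_E(G+i\mu)}{\Gamma_E(i\mu)\Gamma_E(G)}\right|^2=\frac1{\cosh(\pi m_\phi/\nu)}\prod_{j\ge0}\left[1+\frac{m_\phi^2}{(\Gamma+j\nu)^2}\right]^{-1}.\tag{22}$$

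The product tends to one in the local limit $\Gamma\to\infty$ and is smaller otherwise. For this profile, a finite relaxation time strengthens the depletion. The results below do not rely on Eq. (22).

## III. Implications for QCD axion dark matter

We apply Eq. (14) with

$$T_1\equiv T(t_1)=100\ {\rm MeV},\qquad M=400\ {\rm MeV},\qquad\Gamma=10\,m_0.\tag{23}$$

This choice discards all damping above 100 MeV, so the result does not depend on the details of the QCD crossover. Below $T_1$, the axion mass is nearly constant and each term of $b$ decreases. We use the following inputs.

- Chiral perturbation theory [15] gives $\chi_0\equiv m_0^2f^2=(75.5\ {\rm MeV})^4$ and $m_\phi(T_1)\ge0.97\,m_0$, with $\dot m_\phi/m_\phi\lesssim0.1H$ at $T_1$.
- The SM energy and entropy degrees of freedom at $T_1$ are $g_*=17.6$ and $g_{*s}=17.2$ [16].
- The observed dark matter density is $\rho_{\rm DM}/s=0.44$ eV.

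Each scalar adds about $0.25(1+1.5\epsilon^2)$ to $g_*(T_1)$, and the axion adds at most about $1-\cos\theta_i$. The total is below 24 in all our examples, and it falls as the universe cools. Thus $H\le H_1(T/T_1)^2$ for $T\le T_1$, with $H_1=6.66\times10^{-21}$ GeV. Because $sa^3$ does not decrease and $g_{*s}$ grows with $T$, we also have $dt\ge-dT/(HT)$.

The function $ze^zK_1(z)$ is increasing, since its derivative is $ze^z(K_1-K_0)$. Hence $\int_z^\infty uK_1(u)\,du\ge zK_1(z)$. Applying this to each term $\gamma_{B,k}$ of Eq. (11) gives

$$D\ge\sum_k\frac{T_1}{m_k}\frac{\gamma_{B,k}(T_1)}{H_1}\ge\frac{T_1}{M}\frac{\gamma_B(T_1)}{H_1}.\tag{24}$$

For the last step, note that $\sum_k\sin^2\vartheta_k\cos\vartheta_k=0$ and that $K_1(m/T)/m$ decreases with $m$. The mean of $m_k^2$ with weights $\gamma_{B,k}$ is therefore at most $M^2$. By convexity, the mean of $1/m_k$ is at least $1/M$.

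With $K_1(4)=0.01248$, Eqs. (12), (24) and (14) become

$$\frac{\gamma_B(T_1)}{m_0}=0.0249\,Nq^2\epsilon^2\left(1+4.79\epsilon^2+16.5\epsilon^4+53\epsilon^6+173\epsilon^8+\dots\right),\tag{25}$$

$$D\ge21.4\,\frac{\gamma_B(T_1)}{m_0}\,\frac{10^{16}\ {\rm GeV}}{f},\qquad\frac{\Omega_\phi}{\Omega_{\rm DM}}\le1.0\times10^7\,(1-\cos\theta_i)\,{\cal P}e^{-D}.\tag{26}$$

To evaluate ${\cal P}$, we also need an upper limit on $\gamma(T_1)$. For one species with $z=m_k/T$, the ratio $\gamma/\gamma_B$ is the average of $(1+n_k)^2/P$ with weight $p^2e^{-E/T}/E$. Both factors vary little with $p$, and their separate averages are

$$\langle(1+n_k)^2\rangle=\sum_{l\ge1}\frac{K_1(lz)}{K_1(z)},\qquad\langle1-P\rangle=2\sum_{l\ge2}(-1)^l\frac{K_1(\sqrt l\,z)}{\sqrt l\,K_1(z)}.$$

The ratio is about 1.5, 1.3 and 1.2 at $z=2.7$, 3.6 and 4.4. For our largest $\epsilon$, the masses span $2.65\le z\le5.0$ and the weighted ratio is about 1.35. We use $\gamma(T_1)\le1.5\,\gamma_B(T_1)$ throughout.

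| $f$ [GeV] | $q=f/f_h$ | $N$ | $\epsilon$ | $\theta_i\le$ | $\gamma_B(T_1)/m_0$ | $b(t_1)\le$ | $D\ge$ | ${\cal P}\le$ | $\Omega_\phi/\Omega_{\rm DM}\le$ | $\lvert\theta_{\rm eff}\rvert\le$ |
|---|---|---|---|---|---|---|---|---|---|---|
| $10^{13}$ | 1 | 9 | 0.066 | 2 | 0.000997 | 0.002 | 21.3 | 1.9 | 0.02 | $2\times10^{-11}$ |
| $10^{14}$ | 1 | 14 | 0.16 | 2 | 0.0101 | 0.02 | 21.6 | 2.0 | 0.02 | $5\times10^{-12}$ |
| $10^{15}$ | 2 | 16 | 0.22 | 2 | 0.0986 | 0.16 | 21.0 | 2.8 | 0.04 | $6\times10^{-11}$ |
| $10^{16}$ | 4 | 20 | 0.28 | 1 | 0.944 | 1.5 | 20.1 | 32 | 0.3 | $7\times10^{-11}$ |

*Table I. Bounds from Eqs. (15), (25) and (26). The last column is the induced strong CP phase, Eq. (28).*

In every row of Table I, the axion density is below the observed dark matter density. An intermediate $f$ is covered by taking the row with the next larger $f$ and lowering $\epsilon$ so that the bound on $D$ is unchanged. This reduces both ${\cal P}$ and $\theta_{\rm eff}$.

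At $\epsilon=0$ the friction vanishes, and an axion with $\theta_i\simeq1$ is overproduced for all these values of $f$. Since $\Omega_\phi$ is continuous in $\epsilon$, some $\epsilon$ below the tabulated value gives $\Omega_\phi=\Omega_{\rm DM}$. The strong CP phase is smaller still at that point.

The inequality (14) is exact for Eq. (10), but Eq. (10) approximates the kinetic equations. The corrections are largest in the last row. There the typical $\Gamma_{kp}$ is about $5m_0$, and we estimate them as follows.

1. The expansion corrects the kernel by about $(M/T)H/\Gamma_{kp}\simeq1\%$ at $T_1$.
2. The next term in the derivative expansion of Eq. (9) multiplies $\ddot\theta$ by $1-\gamma\langle\Gamma_{kp}^{-1}\rangle$. The correction is about 30% at $T_1$ and then falls quickly. It increases the damping rate.
3. The following term reduces the damping by $m_\phi^2\langle\Gamma_{kp}^{-2}\rangle\simeq5\%$. This is less than the excess of $\gamma$ over $\gamma_B$, which we left out of $D$.
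4. The field leaves $\theta_i$ when its relaxation rate reaches a few times $H$. Then $q\dot\theta/\Gamma_{kp}\sim0.1$, and the nonlinear correction to Eq. (9) is at the percent level.

The bound also omits the overdamped stage before $t_1$. For the last row, the slow-roll estimate $2\int dt\,m_\phi^2/\gamma$ gives roughly twenty further e-folds of depletion. The tabulated $q$ and $N$ are therefore sufficient values, and probably not the smallest ones.

## IV. Cosmological implications of the hidden scalar sector

The main constraint is the strong CP phase. The one-loop vacuum energy is

$$V_S=\frac1{64\pi^2}\sum_km_k^4\Big(\ln\frac{m_k^2}{Q^2}-\frac32\Big),$$

where $Q$ is the renormalization scale. The divergences are proportional to $\sum_km_k^2$ and $\sum_km_k^4$, which do not depend on $\theta$.

For $n\ge3$, the coefficient of $w^n$ in $(1+w)^2\ln(1+w)$ is $(-1)^{n+1}\int_0^1dv\,v^{n-3}(1-v)^2$. Using Eq. (4), the leading $\theta$-dependent term is then

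$$V_S\supset\frac{(-1)^{N+1}NM^4r^N}{32\pi^2(1+r^2)^2}\cos[N(q\theta+\delta)]\int_0^1dv\,v^{N-3}(1-v)^2(1-r^2v)^2.\tag{27}$$

The integral is at most $2/[N(N-1)(N-2)]$. For any $\delta$, and up to terms of order $r^{2N}$, the minimum of the axion potential is displaced by

$$|\theta_{\rm eff}|\le\frac{qN\,r^N}{(N-1)(N-2)}\frac{M^4}{16\pi^2\chi_0}\simeq\frac{5.0\,qN\,r^N}{(N-1)(N-2)}.\tag{28}$$

Every row of Table I satisfies the limit $|\theta_{\rm eff}|\lesssim10^{-10}$ from the neutron electric dipole moment [17].

Higher loops cannot undo the suppression. The change $\delta\to\delta+2\pi/N$ only relabels the scalars, so any dependence on $\delta$ requires $N$ powers of $\epsilon e^{i\delta}$. The thermal potential is also ${\cal O}(r^N)$ and is negligible compared with the QCD potential once the axion moves. By contrast, a single scalar of the same mass would generate $V_S\sim\epsilon M^4/16\pi^2$. That would require $\epsilon\lesssim10^{-10}$, for which the friction is negligible.

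We assumed that the scalars are in equilibrium at early times. This assumption matters: a population built up by inverse decays favors the heavier states, and could reverse the sign of the kernel. Equilibrium at $T\gtrsim M$ can be maintained by a $Z_N$-symmetric contact interaction such as $\sum_kS_k^2F_{\mu\nu}F^{\mu\nu}/\Lambda^2$, where $F_{\mu\nu}$ is the photon field strength. Its annihilation cross section is about $E_{\rm cm}^2/(\pi\Lambda^4)$.

For $\Lambda=5$ TeV, the annihilation rate at $T=M$ is about $10^{-17}$ GeV, or roughly $50H$. It grows as $T^5$ at higher temperatures. At $T_1$ it has fallen to about $10^{-20}$ GeV, less than 1% of $\Gamma_{kp}$. This interaction therefore matters only before $t_1$, where Eq. (14) requires nothing more than $\gamma\ge0$.

The examples have $y$ between $3\times10^{-8}$ and $9\times10^{-7}$, and scalar lifetimes below $2\times10^{-7}$ s. The scalars follow their equilibrium abundance and disappear long before neutrino decoupling. Their entropy and the dissipated axion energy are shared by the whole SM plasma, so they leave no contribution to $\Delta N_{\rm eff}$. For comparison, the hidden $SU(2)$ plasma of Ref. [3] gives $\Delta N_{\rm eff}\simeq0.12$ at the temperature ratio 0.3 used there.

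The proper decay lengths are at most about 50 m. Scalars produced in a supernova core thus decay inside it, and the energy-loss bounds on freely escaping scalars [18] do not apply. We have not analyzed their effect on heat transport within the core.

## V. Density perturbation of axion dark matter

In the pre-inflationary scenario, each superhorizon region follows Eq. (10) with its own $\theta_i$. The friction does not depend on $\theta$, so $\Omega_\phi\propto\theta_i^2$ up to anharmonic corrections. For an inflationary Hubble scale $H_I$, the isocurvature spectrum is

$$P_{\rm iso}\simeq\Big(\frac{\Omega_\phi}{\Omega_{\rm DM}}\Big)^2\frac{H_I^2}{\pi^2f^2\theta_i^2}.\tag{29}$$

The Planck limit is $P_{\rm iso}\lesssim8\times10^{-11}$ [19]. For $\Omega_\phi=\Omega_{\rm DM}$, it allows $H_I\lesssim3\times10^{-5}f\theta_i$, or $3\times10^{11}$ GeV at $f\theta_i=10^{16}$ GeV. The relaxed isocurvature bound of Ref. [3] is thus retained. The further suppression found in Ref. [10] requires amplitude-dependent friction and does not occur here.

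Friction is accompanied by thermal noise, which can contribute appreciably to the relic density in a gauge plasma [6]. In our case, Eq. (9) gives a damping rate of order $\gamma\Gamma^2/\omega^2$ at frequencies $\omega\gg\Gamma$. Each mode gains energy at about $T$ times its damping rate. Summing over momenta up to $T$, the energy density gained per Hubble time is of order $(\gamma/H)\Gamma^2T^2$. This estimate is below $10^{-25}\ {\rm GeV}^4$ for Table I, compared with $\rho_{\rm DM}(T_1)\sim3\times10^{-12}\ {\rm GeV}^4$. The noise is negligible, and the bath does not thermalize the axion.

## VI. Conclusions

The hierarchy of axion couplings in Refs. [3, 4] is a consequence of using a rapidly relaxing YM plasma. A bath that relaxes slowly produces enough friction with couplings of order $1/f$, and a $Z_N$ symmetry keeps it compatible with the solution to the strong CP problem. With such a bath, a QCD axion with $\theta_i\simeq1$ can be the dark matter for $10^{13}\ {\rm GeV}\le f\le10^{16}$ GeV, with $f/f_h\le4$ and no dark radiation.

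The model requires up to twenty light scalars with an exact cyclic symmetry, and we have not explained the smallness of their mass or Yukawa coupling. As in Refs. [3, 4], the abundance is exponentially sensitive to the friction. We have shown that a value of $\epsilon$ giving $\Omega_\phi=\Omega_{\rm DM}$ exists, but locating it requires following the evolution through the QCD crossover. We have not covered $f\gg10^{16}$ GeV, where our bound requires a much larger $q$, or the post-inflationary PQ breaking scenario.
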